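\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Mo}{\operatorname{Mo}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\oc}{\operatorname{oc}}
\newcommand{\kmin}{\kappa_{\min}}
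\newcommand{\kmax}{\kappa_{\max}}
\newcommand{\reach}{\rightsquigarrow}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\title[Realizing Combinatorial Vector Fields by Flows]
{Realizing Combinatorial Vector Fields by Flows on Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mrozek and Wanner showed that the Conley-Morse graphs of a combinatorial vector field on a finite simplicial complex are realized by a semiflow on the underlying polytope. The solutions of their semiflow merge, have jumps in velocity, and need not exist in backward time. We prove that, without any additional hypothesis, the semiflow can be replaced by the two-sided flow of a polynomial differential equation on the same polytope. Every combinatorial isolated invariant set has a counterpart with the same Conley index, and the Morse decompositions of the two systems are in a bijection which preserves Conley-Morse graphs. We also determine when a flow can meet the strong admissibility conditions of Mrozek and Wanner. This is the case if and only if every arrow satisfies a topological condition on the link of its tail.
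\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Forman introduced combinatorial vector fields in his work on discrete Morse theory~\cite{F1}, and in~\cite{F2} he studied them as dynamical systems. A Conley theory for them was developed by Kaczynski, Mrozek, and Wanner~\cite{KMW} and, jointly with Batko, in~\cite{BKMW}. Those papers relate a combinatorial vector field to a multivalued map on the underlying polytope.

Continuous time was reached by Mrozek and Wanner~\cite{MW}, who asked whether every combinatorial vector field models a classical flow or semiflow. For a combinatorial vector field~$\cV$ on a finite simplicial complex they constructed a semiflow on the polytope~$X$ with the following properties. Each isolated invariant set of~$\cV$ yields one for the semiflow with the same Conley index, and each Morse decomposition of~$\cV$ yields one with the same Conley-Morse graph. These conclusions hold for all semiflows which are \emph{strongly admissible} with respect to a certain tiling of~$X$. The construction deliberately gives up smoothness, backward existence, and backward uniqueness; see the design decisions (D1)--(D3) in~\cite[Section~2]{MW}. This leaves two questions about flows.
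\begin{enumerate}
\item {\bf Global realization:} Are the Conley indices and Conley-Morse graphs of~$\cV$ realized by a flow on~$X$, preferably by one which solves a smooth differential equation?
\item {\bf Tilewise realization:} For which~$\cV$ is there a strongly admissible flow?
\end{enumerate}
We answer both. The first answer is always positive, even with a polynomial equation, and the flow can be chosen to have no Morse decompositions other than those of~$\cV$. The second answer is a local condition which is necessary and sufficient.

Later work has taken other directions. Mrozek, Srzednicki, Thorpe, and Wanner~\cite{MSTW} gave a criterion for periodic orbits and applied it to strongly admissible semiflows. Thorpe and Wanner~\cite{TW} start from a flow and construct a multivector field which computes its Conley indices. The results of Gallais~\cite{G} and Benedetti~\cite{Be} on discretizing Morse functions also lead from classical to combinatorial dynamics. We are not aware of an earlier realization theorem for flows on arbitrary polytopes.

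Several of our tools are borrowed. The tiles defined by thresholds for barycentric coordinates come from~\cite{KMW,BKMW,MW}, although we apply them to a subdivision of the given complex. In the gradient case this subdivision is a relative of the stable subdivision of Nanda, Tamaki, and Tanaka~\cite{NTT}, and of the ascending regions of Jer\v{s}e and Mramor Kosta~\cite{JM}. The answer to the second question is a topological version of the cancellation of critical points~\cite{Mi}. It uses Brown's shrinking method~\cite{Br1,Br2} and a theorem of Kwun~\cite{K}.

Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:basins} we divide the polytope into basins of the recurrent simplices. The polynomial flow is constructed in Section~\ref{sec:flow} and compared with~$\cV$ in Section~\ref{sec:compare}. Section~\ref{sec:adm}, which is independent of the three sections before it, treats strongly admissible flows.

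\section{Main Results}\label{sec:main}

Throughout, $\cV$ is a combinatorial vector field on a finite simplicial complex~$\cX$ of dimension~$n$ with~$d$ vertices. The vertices are identified with the unit vectors of~$\R^d$, and $X\subset\R^d$ is the resulting polytope. A \emph{flow} is a continuous action of~$\R$.

A small example shows the difficulty. Let~$\cX$ be the edge~$AB$ with its endpoints, and let~$\cV$ consist of the arrow $A\to AB$ and the critical vertex~$B$. Every flow fixes~$A$, although~$\cV$ has no recurrence there. In general, the singular points of~$X$ can force recurrence along many arrows. It has to be absorbed by the Morse sets, and this must change neither their indices nor their order. Our first theorem says that this is always possible.

\begin{theorem}[Realization by Polynomial Flows]\label{thm:poly}
For every~$\cV$ there is a polynomial vector field on~$\R^d$ which is tangent to all simplices of~$\cX$, and whose flow $\phi:\R\times X\to X$ has the following properties. There is a map~$\Phi$ from the isolated invariant sets of~$\cV$ to those of~$\phi$ such that:
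\begin{itemize}
\item[(a)] The sets~$\cS$ and~$\Phi(\cS)$ have the same homological Conley index. The barycenter of a recurrent simplex lies in~$\Phi(\cS)$ if and only if the simplex lies in~$\cS$. Moreover, $\cS\subset\cT$ if and only if $\Phi(\cS)\subset\Phi(\cT)$.
\item[(b)] The map~$\Phi$ induces a bijection from the Morse decompositions of~$\cV$ onto the Morse decompositions of~$\phi$. Corresponding decompositions have the same Conley-Morse graph.
\item[(c)] If~$\cS$ is a Morse set, then the homotopy Conley index of~$\Phi(\cS)$ is the homotopy type of $|\Cl\cS|/|\Mo\cS|$.
\end{itemize}
\end{theorem}

In~(b), the order on either side is generated by the connections which actually exist. The theorem contains the conclusions about indices and graphs in~\cite[Theorems~2.1--2.3]{MW}, with a real analytic flow in place of the semiflow.

The Morse sets of~$\phi$ may be large, and their recurrence consists of connected sets of rest points joined by heteroclinic orbits. In general one cannot ask for single rest points or for periodic orbits instead. In the above example the only Morse set has to be the whole edge. On the boundary of a triangle with one further edge attached, a combinatorial vector field can have a cycle, but every flow fixes the branch point.

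We turn to the second question. For a compact metric space~$L$, let $\oc(L)=L\times[0,\infty)/L\times\{0\}$ be its \emph{open cone}, which is a point if $L=\emptyset$. We write $\lk\tau$ for the polytope of the link of~$\tau$, and~$\cong$ for homeomorphism.

\begin{definition}[Reversible Arrow]\label{def:rev}
Let $\tau\to\sigma=\tau\cup\{v\}$ be an arrow, $k=\dim\tau$, and $L=\lk\tau$. The arrow is \emph{reversible} if
\[
\begin{aligned}
L\setminus\{v\}&\cong\oc(\lk\sigma) &&\text{in the case } k=0,\\
\R^k\times(L\setminus\{v\})&\cong\R^{k-1}\times\oc(L) &&\text{in the case } k\ge1.
\end{aligned}
\]
\end{definition}

\begin{theorem}[Criterion for Strongly Admissible Flows]\label{thm:adm}
A strongly admissible flow for~$\cV$ exists if and only if every arrow of~$\cV$ is reversible.
\end{theorem}

\begin{corollary}[Complexes without Obstruction]\label{cor:spheres}
All combinatorial vector fields on~$\cX$ have strongly admissible flows if and only if the link of every simplex is empty or homeomorphic to a sphere.
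\end{corollary}

The corollary covers all closed PL manifolds, smoothable or not. It is not enough that~$X$ is a manifold. The double suspension of a triangulated Poincar\'e homology sphere is homeomorphic to~$S^5$ by the theorem of Cannon and Edwards~\cite{Ca}, and it has edges whose links are not spheres.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial Complexes}

A simplex~$\sigma$ is regarded both as a nonempty set of vertices and as a closed geometric simplex. Its open cell is~$\sigma^\circ$ and its barycenter is~$b_\sigma$. For a set~$\cS$ of simplices, $|\cS|$ is the union of their open cells, $\Cl\cS$ is the set of their faces, and $\Mo\cS=\Cl\cS\setminus\cS$. A subset of a poset is \emph{convex} if it contains everything between any two of its elements. Thus~$\cS$ is convex if and only if~$\Mo\cS$ is a subcomplex. In this case $|\Cl\cS|/|\Mo\cS|$ is the one-point compactification of~$|\cS|$.

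\subsection{Flows and the Conley Index}

Let~$\phi$ be a flow on a compact metric space. For any subset~$U$, let $\Inv(U,\phi)$ or $\Inv U$ be the union of all orbits contained in~$U$. The homological Conley index~$CH_*$ is the reduced integral Steenrod homology of the homotopy index, as in~\cite{MW}. A \emph{trapping region} is a compact set~$N$ with $\phi(t,N)\subset\inte N$ for all $t>0$. We use three standard facts~\cite{Co,Sa}.
\begin{itemize}
\item[(C1)] If $N'\subset N$ are trapping regions, then $\Inv(N\setminus N')$ is isolated, with index pair $(N,N')$ and homotopy index~$N/N'$.
\item[(C2)] Let~$S$ be an isolated invariant set and~$N$ a trapping region for the flow on~$S$. Then $A=\Inv N$ and $A^*=\Inv(S\setminus N)$ are isolated, and there is an exact sequence
$\cdots\to CH_k(A)\to CH_k(S)\to CH_k(A^*)\to CH_{k-1}(A)\to\cdots$.
\item[(C3)] If a compact set is an isolating neighborhood for all flows in a continuous path of flows, then the index of its invariant part is constant along the path.
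\end{itemize}

A \emph{Morse decomposition} is a finite family of disjoint nonempty compact invariant sets which admits a partial order with the following property: every point outside these sets has its $\alpha$-limit set in one of them and its $\omega$-limit set in a strictly smaller one. The \emph{Conley-Morse graph} is the order generated by these connections, labelled with the Conley indices. We identify Morse decompositions which consist of the same sets.

\subsection{Combinatorial Vector Fields}

The field~$\cV$ partitions~$\cX$ into singletons, called \emph{critical}, and \emph{arrows} $\tau\to\sigma$, whose \emph{tail}~$\tau$ is a facet of the \emph{head}~$\sigma$. The \emph{successors} of a critical simplex are all of its faces, including itself. The only successor of a tail is its head. The successors of a head are its proper faces other than its tail. A \emph{solution} is a sequence in which each term is a successor of the previous one. We write $\sigma\reach\sigma'$ if a solution, possibly of length zero, leads from~$\sigma$ to~$\sigma'$.

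A set of simplices is \emph{compatible} if it is a union of elements of~$\cV$. A compatible set is a subcomplex if and only if it is closed under taking successors. A set~$\cS$ is \emph{invariant} if each of its simplices lies on a bi-infinite solution in~$\cS$. By \cite[Proposition~3.7]{KMW}, the \emph{isolated invariant sets} are the sets which are invariant, compatible, and convex. Their Conley index is $H_*(\Cl\cS,\Mo\cS)$.

A \emph{Morse decomposition} of~$\cV$ is a family of disjoint nonempty isolated invariant sets which admits a partial order as follows. Each infinite end of a solution eventually stays in one of the sets. For a bi-infinite solution, the set at its forward end is at most the set at its backward end, and if they are equal, then this set contains the solution. The Conley-Morse graph is defined as for flows.

A simplex is \emph{recurrent} if it lies on a periodic solution, and \emph{transient} otherwise. The classes of mutually reachable recurrent simplices are the \emph{basic sets} $\cM_p$, $p\in\bP$. We order~$\bP$ by $p\ge q$ if $\cM_p\reach\cM_q$. For convex $J\subset\bP$ put
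\[
\cM(J)=\{\sigma\in\cX\mid \cM_p\reach\sigma\reach\cM_q\text{ for some }p,q\in J\}.
\]
The following facts are standard. We include the short proof.

\begin{lemma}[Basic Sets and Morse Sets]\label{lem:basic}
\mbox{}
\begin{itemize}
\item[(a)] Every basic set is a critical singleton or a union of arrows whose tails have equal dimension.
\item[(b)] The simplices reachable from a given family of basic sets form a compatible subcomplex.
\item[(c)] Each~$\cM(J)$ is an isolated invariant set and a difference of two nested compatible subcomplexes. The Morse decompositions of~$\cV$ are the families~$\{\cM(J)\}$ in which~$J$ runs through the fibers of an order-preserving surjection from~$\bP$ onto a poset.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Assign to a head the dimension of its tail, and to any other simplex its own dimension. This number never increases along a solution. It drops in a step from a critical simplex to a proper face, and in a step from a head to a head. Hence a periodic solution is constant or alternates between tails and their heads.

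(b) The set is closed under successors, and each of its elements has a predecessor in it. A predecessor of a head is either its tail or a proper coface, and in the second case the tail is a successor of that coface too. So the set is compatible, and therefore a subcomplex.

(c) Let~$\cY$ be the subcomplex reachable from the~$\cM_p$ with $p\in J$. The set $\cM(J)\subset\cY$ is invariant, and it is compatible by~(a) and~(b). Its complement in~$\cY$ is closed under successors, hence a compatible subcomplex. This gives the first claim. Each infinite end of a solution eventually stays in a basic set, so the stated families are Morse decompositions. Conversely, in any Morse decomposition each basic set lies in one Morse set, because a periodic solution runs through all of it. This defines an order-preserving map on~$\bP$. The Morse set with fiber~$J$ is contained in~$\cM(J)$ by invariance, and it contains~$\cM(J)$ by the last condition in the definition.
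\end{proof}

\subsection{Strong Admissibility}

We recall the definition from~\cite{MW}, specialized to flows. Fix $0<\epsilon<1/(n+1)$. The \emph{$\epsilon$-cell} of~$\sigma$ is the set of $x\in X$ with $x_u>\epsilon$ for $u\in\sigma$ and $x_u<\epsilon$ for $u\notin\sigma$. The \emph{tile} of an arrow $\tau\to\sigma$ is
\begin{equation}\label{eq:tile}
C=\{x\in X\mid x_u\ge\epsilon\text{ for }u\in\tau,\ \ x_w\le\epsilon\text{ for }w\notin\sigma\}.
\end{equation}
The same formula with $\tau=\sigma$ defines the tile of a critical simplex. A flow is \emph{admissible} if the following holds for each~$x$ which lies in two tiles. For small $t<0$ the point $\phi(t,x)$ lies in the $\epsilon$-cell of $\{u\mid x_u\ge\epsilon\}$, and for small $t>0$ it lies in the $\epsilon$-cell of $\{u\mid x_u>\epsilon\}$. The flow is \emph{strongly admissible} if, in addition, no tile of an arrow contains a forward or backward semi-orbit.

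\section{Basins of Recurrent Simplices}\label{sec:basins}

Adding a whole transient arrow to a Morse set may create new order relations. We therefore cut the transient arrows into pieces and distribute the pieces among the basic sets.

\subsection{The Landing Map}

There are subcomplexes $\emptyset=\cX_0\subset\dots\subset\cX_m=\cX$ such that each $\cD_j=\cX_j\setminus\cX_{j-1}$ is a single recurrent simplex or a transient arrow. Indeed, for $k=0,1,\dots$ add first the recurrent $k$-simplices and then the transient arrows with $k$-dimensional tails. Place each arrow after the other arrows whose tails are facets of its head. This is possible because a cycle of such constraints would be a periodic solution. Put $X_j=|\cX_j|$.

If~$\cD_j$ is recurrent, let $\pi_j:X\to X$ be the identity. If~$\cD_j$ is an arrow $\tau\to\sigma=\tau\cup\{v\}$, let~$\pi_j$ be the identity outside~$X_j$, and set
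\[
\pi_j(x)=x+\#\tau\cdot\min_{u\in\tau}x_u\cdot(v-b_\tau)\qquad\text{for }x\in X_j.
\]
On~$X_j$ the minimum is positive exactly on $|\cD_j|$. Thus $\pi_j|_{X_j}$ is a continuous retraction onto~$X_{j-1}$. It maps each of~$\tau^\circ$ and~$\sigma^\circ$ onto the union~$H_j$ of the open cells of those proper faces of~$\sigma$ which contain~$v$. Moreover,
\begin{equation}\label{eq:product}
H_j\times[0,1)\to|\cD_j|,\qquad (y,s)\mapsto y+(1-s)\,y_v\,(b_\tau-v),
\end{equation}
is a homeomorphism under which~$\pi_j$ becomes the first projection.

Define $r_i=\pi_{i+1}\circ\dots\circ\pi_m$, with $r_m=\mathrm{id}$. We call $r_m(x),\dots,r_0(x)$ the \emph{path} of~$x$ and $r=r_0$ the \emph{landing map}. Each cell on a path is reachable from the preceding ones, and~$r(x)$ lies in a recurrent cell. The \emph{itinerary} of~$x$ is the vector $a(x)=(a_0(x),\dots,a_m(x))$ defined by $r_i(x)\in|\cD_{a_i(x)}|$. Put $j(x)=a_0(x)$. By construction,
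\begin{equation}\label{eq:level}
r_i(x)\in X_i\iff i\ge j(x),\qquad\qquad r_i(x)=r(x)\ \text{ for } i\le j(x).
\end{equation}

The landing map is usually discontinuous. However,
\begin{equation}\label{eq:cont}
W_i=\{x\mid j(x)\le i\}\ \text{ is closed, and $r_i$ is continuous on it.}
\end{equation}
This follows by downward induction on~$i$. If~$\cD_i$ is an arrow, then $W_{i-1}=W_i$, and on this set $r_{i-1}=\pi_i|_{X_i}\circ r_i$. Otherwise $r_{i-1}=r_i$ and $W_{i-1}=W_i\cap r_i^{-1}(X_{i-1})$.

\subsection{The Subdivision by Itineraries}

The maps~$r_i$ are affine on the members of a finite partition of~$X$ into relatively open convex polytopes. Hence there is a simplicial subdivision~$\cK$ of~$\cX$ such that the itinerary is constant on each open cell. We do not subdivide the \emph{critical maximal edges}, that is, the critical edges which are not faces of triangles.

For $\kappa\in\cK$ we write $a(\kappa)$ and $j(\kappa)$ for the values on~$\kappa^\circ$. Let~$\rho(\kappa)$ be the recurrent simplex whose open cell contains~$r(\kappa^\circ)$, and define the \emph{label} $\ell(\kappa)\in\bP$ by $\rho(\kappa)\in\cM_{\ell(\kappa)}$. For $\cY\subset\cX$ and $J\subset\bP$ put
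\[
\widehat\cY=\{\kappa\in\cK\mid\rho(\kappa)\in\cY\},\qquad \cK_J=\ell^{-1}(J).
\]
Thus $|\widehat\cY|=r^{-1}(|\cY|)$ is the \emph{basin} of~$\cY$.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\lambda\subset\kappa$ be simplices of~$\cK$.
\begin{itemize}
\item[(a)] We have $r_i(\lambda^\circ)\subset\cl r_i(\kappa^\circ)$ for $i\ge j(\kappa)$, and $a_i(\lambda)\le a_i(\kappa)$ for all~$i$.
\item[(b)] We have $\ell(\lambda)\le\ell(\kappa)$. More precisely, if $i\le j(\kappa)$ and $r_i(\lambda^\circ)$ meets~$\sigma^\circ$, then $\rho(\kappa)\reach\sigma\reach\rho(\lambda)$.
\item[(c)] If $\ell(\lambda)=\ell(\kappa)$, then $r_i(\lambda^\circ)\subset\rho(\lambda)^\circ$ for $i\le j(\kappa)$, and $\rho(\lambda)\subset\rho(\kappa)$.
\end{itemize}
\end{lemma}

\begin{proof}
The inclusion in~(a) follows from~\eqref{eq:cont}, and it gives the inequality for $i\ge j(\kappa)$. For smaller~$i$ we have $a_i(\lambda)\le a_{j(\kappa)}(\lambda)\le j(\kappa)=a_i(\kappa)$. In particular, $r_{j(\kappa)}(\lambda^\circ)$ lies in the closed simplex~$\rho(\kappa)$. All faces of~$\rho(\kappa)$ are reachable from it by Lemma~\ref{lem:basic}(b), and~(b) follows. If the labels agree, then each~$\sigma$ in~(b) is recurrent. Points in recurrent cells are never moved, so $\sigma=\rho(\lambda)$.
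\end{proof}

\begin{lemma}[Homotopy Type of Basins]\label{lem:basin}
If~$\cY$ is a compatible subcomplex of~$\cX$, then~$\widehat\cY$ is a subcomplex of~$\cK$, and~$|\cY|$ is a strong deformation retract of~$|\widehat\cY|$.
\end{lemma}

\begin{proof}
As~$\cY$ is closed under successors, $|\cY|\subset|\widehat\cY|$, and the first claim follows from Lemma~\ref{lem:mono}(b). Put $Y_j=|\cY|\cup(|\widehat\cY|\cap X_j)$. Then $Y_j=Y_{j-1}$ unless~$\cD_j$ is an arrow disjoint from~$\cY$. In that case, the linear homotopy on~$X_j$ from the identity to~$\pi_j$ does not change~$r$, and it fixes $X_{j-1}\supset|\cY|\cap X_j$. Together with the identity on~$|\cY|$ it deforms~$Y_j$ onto~$Y_{j-1}$.
\end{proof}

\subsection{The Relation of an Isolated Invariant Set}\label{sec:relation}

An isolated invariant set may contain two basic sets but only some of the connections between them. We therefore encode it by a set of face relations in~$\cK$.

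\begin{definition}[Coherent Relation]
A set~$Z$ of pairs $(\kappa,\lambda)$ with $\kappa\supset\lambda$ in~$\cK$ is \emph{coherent} if, for all $\kappa\supset\lambda\supset\mu$,
\[
(\kappa,\mu)\in Z\iff(\kappa,\lambda)\in Z\text{ and }(\lambda,\mu)\in Z.
\]
Its \emph{support} is $\{\kappa\mid(\kappa,\kappa)\in Z\}$. A subset~$\cA$ of the support is \emph{$Z$-closed} if $\kappa\in\cA$ and $(\kappa,\lambda)\in Z$ imply $\lambda\in\cA$.
\end{definition}

If $\cA\subset\cK$ is convex, then the \emph{full relation}~$[\cA]$, consisting of all pairs $\kappa\supset\lambda$ in~$\cA$, is coherent. The restrictions of a coherent relation~$Z$ to a $Z$-closed set and to its complement in the support are coherent as well.

Let~$\cS$ be an isolated invariant set of~$\cV$. It is a union of sets~$\cD_j$, so each $r_i(\kappa^\circ)$ is contained in~$|\cS|$ or disjoint from it. Let~$g(\kappa)$ be the largest $j\in\{-1,\dots,m\}$ such that $r_i(\kappa^\circ)\subset|\cS|$ for $0\le i\le j$. It depends only on~$a(\kappa)$. Define
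\[
Z_\cS=\{(\kappa,\lambda)\mid \kappa\supset\lambda,\ g(\kappa)\ge j(\kappa),\ g(\lambda)\ge j(\kappa)\},
\]
\[
\cA_\cS=\{\kappa\mid g(\kappa)=m\},\qquad \cB_\cS=\{\kappa\mid\kappa^\circ\subset|\cS|\}.
\]
By~\eqref{eq:level} the support of~$Z_\cS$ is~$\widehat\cS$. The set $|\cA_\cS|$ consists of the points whose whole path lies in~$|\cS|$.

\begin{proposition}[Properties of the Relation]\label{prop:relation}
\mbox{}
\begin{itemize}
\item[(a)] The relation~$Z_\cS$ is coherent.
\item[(b)] The set~$\cA_\cS$ is $Z_\cS$-closed, the restriction of~$Z_\cS$ to it is full, and~$|\cA_\cS|$ is open in $|\cB_\cS|=|\cS|$.
\item[(c)] For convex $J\subset\bP$ we have $Z_{\cM(J)}=[\cK_J]$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\lambda\supset\mu$ and $j\ge j(\lambda)$. We first prove two implications.

\smallskip\noindent
\emph{(i) If $g(\lambda)\ge j$ and $g(\mu)\ge j(\lambda)$, then $g(\mu)\ge j$.}
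Let $j(\lambda)<i\le j$ and assume inductively that $r_{i-1}(\mu^\circ)\subset|\cS|$. If $a_i(\mu)\neq i$, then $r_i=r_{i-1}$ on~$\mu^\circ$. Otherwise $i=a_i(\mu)\le a_i(\lambda)\le i$ by Lemma~\ref{lem:mono}(a) and~\eqref{eq:level}. Then $g(\lambda)\ge i$ gives $\cD_i\subset\cS$. In both cases $r_i(\mu^\circ)\subset|\cS|$.

\smallskip\noindent
\emph{(ii) If $g(\mu)\ge j$ and $r_j(\lambda^\circ)\subset|\Cl\cS|$, then $g(\lambda)\ge j$.}
Let $j(\lambda)\le i\le j$ and assume $r_i(\lambda^\circ)\subset|\Cl\cS|$. The closure of this set contains $r_i(\mu^\circ)\subset|\cS|$, so the set does not lie in the closed set~$|\Mo\cS|$. Hence it lies in~$|\cS|$, and compatibility gives $r_{i-1}(\lambda^\circ)\subset|\Cl\cS|$. Downward induction and~\eqref{eq:level} prove the claim.

\smallskip
Now let $\kappa\supset\lambda\supset\mu$ and take $j=j(\kappa)$. If $(\kappa,\lambda)$ and $(\lambda,\mu)$ are in~$Z_\cS$, then so is $(\kappa,\mu)$ by~(i). If $(\kappa,\mu)\in Z_\cS$, then $r_j(\lambda^\circ)\subset\rho(\kappa)\subset|\Cl\cS|$, and~(ii) shows that the other two pairs are in~$Z_\cS$. This proves~(a). For~(b), take $j=m$. Then~(i) gives closedness and~(ii) gives openness, while fullness is clear. Part~(c) follows from Lemma~\ref{lem:mono}(b).
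\end{proof}

\section{Construction of the Polynomial Flow}\label{sec:flow}

We first construct a polynomial flow~$\psi$ which moves from the simplices of~$\cK$ towards their faces. The flow~$\phi$ is then obtained by stopping~$\psi$ on an algebraic set.

\subsection{A Transverse Polynomial Vector Field}

Let $t_w:X\to[0,1]$ be the barycentric coordinate belonging to a vertex~$w$ of~$\cK$. Fix $\delta>0$ with $2\delta<1/(n+1)$ which is smaller than all positive values $t_w(b_\sigma)$, $\sigma\in\cX$. Put
\[
\kmin(x)=\{w\mid t_w(x)>\delta\},\qquad \kmax(x)=\{w\mid t_w(x)\ge\delta\}.
\]
These are simplices of~$\cK$. Let~$\Gamma$ be the compact set on which they differ. All~$y$ near~$x$ satisfy
\begin{equation}\label{eq:semi}
\kmin(x)\subset\kmin(y)\subset\kmax(y)\subset\kmax(x).
\end{equation}
Consequently, each coherent relation~$Z$ defines an open set
\[
U(Z)=\{x\in X\mid(\kmax(x),\kmin(x))\in Z\}.
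\]

\begin{proposition}[The Auxiliary Flow]\label{prop:psi}
There are a polynomial vector field~$F$ on~$\R^d$, tangent to all simplices of~$\cX$, and a polynomial~$E$ such that the flow~$\psi$ of~$F$ on~$X$ has the following properties.
\begin{itemize}
\item[(a)] If $t_w(x)=\delta$, then $t_w(\psi(s,x))>\delta$ for all $s<0$, and $t_w(\psi(s,x))<\delta$ for all $s>0$.
\item[(b)] On a critical maximal edge, $\psi$ moves from the midpoint to the two endpoints and has no further rest points.
\item[(c)] The polynomial $\dot E=\nabla E\cdot F$ is negative on~$\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $q=\sum_w t_w^2\ge1/(n+1)$ and define a continuous map $f:X\to\R^d$ by
\[
f(x)=\sum_w t_w(x)\bigl(t_w(x)-q(x)\bigr)\,w .
\]
The coefficients add up to zero, so~$f(x)$ is parallel to every simplex of~$\cK$ containing~$x$. For an integer $K\ge3$ let
\[
F(x)=\sum_{\alpha}\frac{K!}{\alpha!}\,x^\alpha f(\alpha/K),
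\]
where~$\alpha$ runs through the multi-indices with $\alpha/K\in X$. On the affine hull of $\sigma\in\cX$ only the~$\alpha$ supported in~$\sigma$ contribute. Hence~$F$ is parallel to~$\sigma$ there. By uniqueness of solutions, all open cells of~$\cX$ are invariant, and~$F$ generates a flow~$\psi$ on the compact set~$X$. Moreover, $F|_\sigma$ is the Bernstein polynomial of~$f|_\sigma$, so $F\to f$ uniformly on~$X$ as $K\to\infty$.

For $\kappa\in\cK$, extend the linear part of $t_w|_\kappa$ to a linear form $l_{\kappa,w}$ on~$\R^d$. For $x\in\kappa$ we have $l_{\kappa,w}(f(x))=t_w(x)(t_w(x)-q(x))$. If~$K$ is large, there is therefore a $c>0$ such that
\[
l_{\kappa,w}(F(x))\le-c\qquad\text{whenever } x\in\kappa \text{ and } t_w(x)\in[\delta/2,2\delta].
\]
Let~$\gamma$ be a solution in~$X$. The function $t_w\circ\gamma$ is Lipschitz. At a point~$s$ of differentiability, choose $s_i\downarrow s$ such that all~$\gamma(s_i)$ lie in one closed simplex~$\kappa$. Then $\gamma(s)\in\kappa$, and the derivative equals $l_{\kappa,w}(F(\gamma(s)))$. So $t_w\circ\gamma$ decreases strictly while it is in $[\delta/2,2\delta]$, which proves~(a).

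A critical maximal edge is not subdivided. With~$z$ as one of its coordinates, $f$ is given on it by $\dot z=z(1-z)(2z-1)$. The Bernstein operator multiplies this cubic by $(K-1)(K-2)/K^2$, and~(b) follows.

Finally, let $G=\sum_w\min\{2\delta,\max\{\delta/2,t_w\}\}$. We have shown that $G(\psi(1,x))<G(x)$ on~$\Gamma$. The same holds for a polynomial~$\tilde G$ close to~$G$. Using the local flow of~$F$ in~$\R^d$, define the smooth function $\tilde E(x)=\int_0^1\tilde G(\psi(s,x))\,ds$ near~$X$. Then $\nabla\tilde E\cdot F=\tilde G(\psi(1,\cdot))-\tilde G$ is negative on~$\Gamma$. Any polynomial~$E$ sufficiently $C^1$-close to~$\tilde E$ on~$X$ satisfies~(c).
\end{proof}

By~(a), an orbit of~$\psi$ meets~$\Gamma$ only finitely often. Between these times the simplex $\kmin=\kmax$ is constant, and at a point $x\in\Gamma$ it changes from~$\kmax(x)$ to~$\kmin(x)$. Thus, for $s>0$ and coherent~$Z$,
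\begin{gather}
\kmax(\psi(s,x))\subset\kmin(x),\label{eq:down}\\
\psi([0,s],x)\subset U(Z)\ \Longrightarrow\ \bigl(\kmax(x),\kmin(\psi(s,x))\bigr)\in Z.\label{eq:compose}
\end{gather}

\subsection{The Set of Rest Points}

We divide the recurrent simplices into \emph{units}. A critical singleton is a unit. A basic set made of arrows from vertices to edges is a unit. Every other recurrent arrow is a unit of its own. In a basic set of the second kind, each simplex has just one successor. Hence an isolated invariant set contains every unit which it meets.

By Lemma~\ref{lem:mono}(b),(c), the set~$\widehat\cU$ is convex for each unit~$\cU$. The open sets
\[
O(\cU)=U([\widehat\cU])
\]
are disjoint, and the complement~$\Gamma^*$ of their union is contained in~$\Gamma$. The choice of~$\delta$ gives $b_\sigma\in O(\cU)$ for $\sigma\in\cU$. For an isolated invariant set~$\cS$, Lemma~\ref{lem:mono}(c) shows that
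\begin{equation}\label{eq:units}
O(\cU)\subset U(Z_\cS)\ \text{ if }\cU\subset\cS,\qquad O(\cU)\cap U(Z_\cS)=\emptyset\ \text{ otherwise.}
\end{equation}
In particular, $\bd U(Z_\cS)\subset\Gamma^*$.

Call a subset of~$X$ \emph{algebraic} if it is the zero set in~$X$ of a polynomial. Finite unions and intersections of algebraic sets are algebraic, and so are the simplices of~$\cX$. Let~$X^*$ be the algebraic set obtained from~$X$ by removing the open cells of the critical maximal edges.

\begin{lemma}[Algebraic Connections]\label{lem:connect}
Let~$\cU$ be a unit other than a critical maximal edge. Any two points of $O^*=O(\cU)\cap X^*$ lie in a connected algebraic set which is contained in~$O^*$.
\end{lemma}

\begin{proof}
We first show that~$O^*$ is connected. Each $x\in O^*$ is joined to the barycenter of~$\kmin(x)$ by a segment in~$O^*$. The segment between the barycenters of two nested simplices of~$\widehat\cU$ also lies in~$O^*$. So it suffices that~$|\widehat\cU|$ is connected. This holds because~$|\cU|$ is connected and the polygon through the path of a point stays in its basin.

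Next, a maximal edge of~$\cX$ which lies in~$X^*$ is a head. If it is transient, all of its points land at the same vertex. If it is recurrent, it belongs to one unit together with its endpoints. In both cases
\begin{equation}\label{eq:edge}
\text{the closed edge lies in a single set } O(\cU').
\end{equation}

Lying in a common connected algebraic subset of~$O^*$ is an equivalence relation, so it remains to prove that its classes are open. Let $x\in O^*$. Choose an open ball~$B$ around~$x$ with $B\cap X^*\subset O^*$ which meets only simplices containing~$x$. Any $y\in B\cap X^*$ lies with~$x$ in a maximal simplex~$\sigma$ of~$X^*$. If $\dim\sigma\le1$, then $\sigma\subset O^*$ by~\eqref{eq:edge}, and we are done. Otherwise pick $z\in B\cap\sigma^\circ$ different from~$x$ and~$y$. Choose a vector~$e$, parallel to~$\sigma$ and independent of $z-x$, with $(x+z)/2\pm e\in B\cap\sigma$. The curve
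\[
\{x+s(z-x)+te\mid s,t\in\R,\ t^2=s^3(1-s)^3\}
\]
is algebraic, connected, and contains~$x$ and~$z$. On it $0\le s\le1$ and $|t|\le\min\{s,1-s\}$, so it lies in the convex set $B\cap\sigma$. A second such curve joins~$y$ to~$z$.
\end{proof}

For each pair $\kappa\supsetneq\lambda$ in~$\cK$, choose $x_{\kappa\lambda}\in\kappa$ with $\kmax(x_{\kappa\lambda})=\kappa$ and $\kmin(x_{\kappa\lambda})=\lambda$. If $\kappa\subset X^*$, choose a segment $\psi([-\eta,\eta],x_{\kappa\lambda})$ which meets~$\Gamma$ only at time zero, and \emph{mark} its two endpoints.

Let $A_0\subset X^*$ consist of the zeros of~$\dot E$ in~$X^*$, the barycenters of the recurrent simplices in~$X^*$, and the marked points. This set is algebraic and disjoint from~$\Gamma$. Like every semialgebraic set, it has finitely many components~\cite{BCR}. By Lemma~\ref{lem:connect} we can enlarge it to an algebraic set $A\subset X^*\setminus\Gamma^*$ such that
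\[
R(\cU)=A\cap O(\cU)
\]
is nonempty and connected for each unit other than a critical maximal edge. For such an edge, let~$R(\cU)$ consist of its midpoint.

\begin{definition}[The Final Flow]\label{def:phi}
Let $\nu\ge0$ be a polynomial whose zero set in~$X$ is~$A$. Let~$\phi$ be the flow of~$\nu F$ on~$X$, and put $\Phi(\cS)=\Inv(U(Z_\cS),\phi)$.
\end{definition}

Each nonconstant orbit of~$\phi$ is part of an orbit of~$\psi$, traversed in the same direction.

\begin{proposition}[Limit Sets and Connections]\label{prop:phi}
\mbox{}
\begin{itemize}
\item[(a)] The sets~$R(\cU)$ consist of rest points of~$\phi$, and every limit set of~$\phi$ lies in one of them.
\item[(b)] Let $\kappa\supset\lambda$ with $\kappa\in\widehat\cU$, $\lambda\in\widehat{\cU'}$, and $\cU\ne\cU'$. Then the orbit of~$x_{\kappa\lambda}$ runs from~$R(\cU)$ to~$R(\cU')$. It lies in~$U(Z)$ for every coherent~$Z$ containing $(\kappa,\lambda)$.
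\item[(c)] A finite chain of orbits leads from~$R(\cU)$ to~$R(\cU')$ through such sets if and only if $\cU\reach\cU'$.
\end{itemize}
\end{proposition}

\begin{proof}
On critical maximal edges, (a) and~(b) follow from Proposition~\ref{prop:psi}(b), because $\nu>0$ on their open cells. A nonconstant orbit in~$X^*$ avoids~$A$. So~$\dot E$ has constant sign on it, and~$E$ is monotone along it. Then~$E$ is constant on each of its limit sets, and by invariance $\nu\dot E=0$ there. These connected sets therefore lie in~$A$, which proves~(a). For~(b), note that $x_{\kappa\lambda}\in\Gamma^*$, so $\nu(x_{\kappa\lambda})>0$. Its orbit is the part of the chosen segment between the nearest zeros of~$\nu$ on either side, and these lie in~$R(\cU)$ and~$R(\cU')$.

The label $\ell(\kmin)$ does not increase along orbits, by~\eqref{eq:down} and Lemma~\ref{lem:mono}(b). This gives one implication in~(c). For the other, let~$\cL$ be the union of the sets~$\widehat{\cU'}$ over all units~$\cU'$ which can be reached from~$\cU$ by chains of orbits, including~$\cU$. By~(b), $\cL$ is a subcomplex of~$\cK$. Hence $\cY=\{\sigma\in\cX\mid\sigma^\circ\subset|\cL|\}$ is a subcomplex of~$\cX$, and its recurrent simplices are those of the units just named. It is compatible, since $r(\tau^\circ)=r(\sigma^\circ)$ for each transient arrow $\tau\to\sigma$. So~$\cY$ is closed under successors and contains every~$\cU'$ with $\cU\reach\cU'$.
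\end{proof}

\section{Conley Indices and Morse Decompositions}\label{sec:compare}

\subsection{Trapping Regions}

For a subcomplex $\cL\subset\cK$ put
\[
N(\cL)=\{x\mid\kmin(x)\in\cL\}=\bigcup_{\kappa\in\cL}\{x\mid t_w(x)\le\delta\text{ for all }w\notin\kappa\}.
\]
This is a compact polyhedron containing~$|\cL|$.

\begin{lemma}[Trapping Regions from Subcomplexes]\label{lem:trap}
The inclusion $|\cL|\subset N(\cL)$ is a homotopy equivalence. For subcomplexes $\cL'\subset\cL$, the pair $(N(\cL),N(\cL'))$ is an index pair for $\Inv(U([\cL\setminus\cL']),\psi)$. The same holds for~$\phi$ if $\cL=\cK_I$ and $\cL'=\cK_{I'}$ for down-sets $I'\subset I$ of~$\bP$.
\end{lemma}

\begin{proof}
As in~\cite{BKMW,MW}, consider the map which replaces the coordinates~$t_w$ by $\max\{t_w-\delta,0\}$ and normalizes their sum to one. It sends~$N(\cL)$ to~$|\cL|$. The linear homotopy from the identity to this map preserves~$|\cL|$. It does not enlarge~$\kmin$, so it preserves~$N(\cL)$ too. This proves the first claim.

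By~\eqref{eq:down}, positive times map~$N(\cL)$ into its open subset~$U([\cL])$. Thus~$N(\cL)$ and~$N(\cL')$ are trapping regions. An orbit lies in $N(\cL)\setminus N(\cL')$ if and only if it lies in $U([\cL])\setminus N(\cL')=U([\cL\setminus\cL'])$. Now apply~(C1). For $\cL=\cK_I$ the set $N(\cL)\setminus U([\cL])$ lies in~$\Gamma^*$, where $\nu>0$, so the argument works for~$\phi$ as well.
\end{proof}

\begin{lemma}[Isolation by Coherent Relations]\label{lem:isolate}
Let~$Z$ be coherent.
\begin{itemize}
\item[(a)] The set $\Inv(U(Z),\psi)$ is an isolated invariant set. Denote its homological index by~$CH_*(Z)$.
\item[(b)] If $\bd U(Z)\subset\Gamma^*$, then $\Inv(U(Z),\phi)$ is an isolated invariant set with the same index.
\item[(c)] Let~$Z'$ and~$Z''$ be the restrictions of~$Z$ to a $Z$-closed set~$\cA$ and to its complement in the support. There is an exact sequence
\[
\cdots\to CH_k(Z')\to CH_k(Z)\to CH_k(Z'')\to CH_{k-1}(Z')\to\cdots.
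\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in\bd U(Z)$, so that $(\kmax(x),\kmin(x))\notin Z$. For small $\eta>0$ and all~$y$ near~$x$ we have
\[
\kmax(\psi(-\eta,y))=\kmax(x),\qquad\kmin(\psi(\eta,y))=\kmin(x).
\]
By~\eqref{eq:compose}, the segment $\psi([-\eta,\eta],y)$ is not contained in~$U(Z)$. Hence there is an open neighborhood~$W$ of $\bd U(Z)$ which misses $\Inv(U(Z),\psi)$. The set $U(Z)\setminus W$ is compact, and any compact neighborhood of it in~$U(Z)$ is an isolating neighborhood. This proves~(a).

In case~(b) we can arrange that $\nu>0$ on all the above segments. They are then orbit segments of each field $(1-\theta+\theta\nu)F$, $\theta\in[0,1]$. So the same isolating neighborhood works for all~$\theta$, and~(C3) applies.

For~(c), let $S=\Inv(U(Z),\psi)$. By~\eqref{eq:semi} and coherence, the set $N=\{x\in S\mid\kmin(x)\in\cA\}$ is closed in~$S$, and its subset $\{x\in S\mid\kmax(x)\in\cA\}$ is open in~$S$. By \eqref{eq:down}, \eqref{eq:compose}, and coherence, positive times map~$N$ into this subset. Thus~$N$ is a trapping region in~$S$, with $\Inv N=\Inv U(Z')$ and $\Inv(S\setminus N)=\Inv U(Z'')$. Apply~(C2).
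\end{proof}

\subsection{Correspondence of Isolated Invariant Sets}

\begin{proposition}[Equality of Conley Indices]\label{prop:index}
For every isolated invariant set~$\cS$ of~$\cV$, the set~$\Phi(\cS)$ is an isolated invariant set of~$\phi$ with index $H_*(\Cl\cS,\Mo\cS)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:units} and Lemma~\ref{lem:isolate}(b), $\Phi(\cS)$ is isolated and has index $CH_*(Z_\cS)$. By Lemma~\ref{lem:trap}, for convex $\cA\subset\cK$ the group $CH_*([\cA])$ is the reduced homology of the one-point compactification of~$|\cA|$. In particular, $CH_*([\cB_\cS])=H_*(\Cl\cS,\Mo\cS)$.

Call a fiber of the itinerary map on~$\cK$ a \emph{class}. By Lemma~\ref{lem:mono}(a) the classes are convex, and they can be listed so that the union of each initial segment of the list is a subcomplex. A class either subdivides a recurrent open cell or lies in a transient arrow~$|\cD_j|$. In the second case, \eqref{eq:product} identifies its underlying set with $H\times[0,1)$ for some $H\subset H_j$. The one-point compactification of such a set is contractible, so a transient class has index zero. By induction along the list, Lemma~\ref{lem:isolate}(c) gives $CH_*(Z)=0$ for every coherent~$Z$ whose support is a union of transient classes and which is full on each of them.

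Both $\widehat\cS\setminus\cA_\cS$ and $\cB_\cS\setminus\cA_\cS$ are unions of transient classes, because~$|\cA_\cS|$ contains all recurrent cells of~$\cS$. Moreover, $Z_\cS$ is full on each class in its support. By Proposition~\ref{prop:relation}(b), the set~$\cA_\cS$ is $Z_\cS$-closed and $\cB_\cS\setminus\cA_\cS$ is $[\cB_\cS]$-closed. Two more applications of Lemma~\ref{lem:isolate}(c) now yield isomorphisms
\[
CH_*(Z_\cS)\longleftarrow CH_*([\cA_\cS])\longleftarrow CH_*([\cB_\cS]).\qedhere
\]
\end{proof}

\begin{proposition}[Preservation of Inclusions]\label{prop:embed}
A recurrent simplex~$\sigma$ lies in~$\cS$ if and only if $b_\sigma\in\Phi(\cS)$. Moreover, $\cS\subset\cT$ if and only if $\Phi(\cS)\subset\Phi(\cT)$.
\end{proposition}

\begin{proof}
The first claim follows from~\eqref{eq:units}, as~$b_\sigma$ is a rest point. Clearly $\cS\subset\cT$ implies $Z_\cS\subset Z_\cT$, and hence $\Phi(\cS)\subset\Phi(\cT)$. Assume conversely that $\Phi(\cS)\subset\Phi(\cT)$. It remains to show that each transient arrow $\cD\subset\cS$ lies in~$\cT$.

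\smallskip\noindent
\emph{(i) Every open cell of~$\cS$ meets~$|\cA_\cS|$.}
We use induction along the filtration, the recurrent case being clear. Let $\cD_j\subset\cS$ be an arrow $\tau\to\sigma=\tau\cup\{v\}$. By invariance, $\sigma$ has a proper face $\sigma'\neq\tau$ in~$\cS$, and its open cell meets~$|\cA_\cS|$. The proper face $\sigma'\cup\{v\}$ is in~$\cS$ by convexity. Its open cell also meets~$|\cA_\cS|$, since that set is open in~$|\cS|$. So~$H_j$ meets~$|\cA_\cS|$, and then so do~$\tau^\circ$ and~$\sigma^\circ$.

\smallskip\noindent
\emph{(ii) Some recurrent closed simplex $\rho\in\cS$ contains a point $y\in|\cA_\cS|$ whose path meets~$|\cD|$.}
By~(i), some closed simplex of~$\cS$ contains such a point. Choose one which belongs to~$\cD_j$ with~$j$ maximal, and suppose that~$\cD_j$ is an arrow $\tau\to\sigma=\tau\cup\{v\}$. Replacing~$y$ by $y+y_v(b_\tau-v)$ keeps~$\pi_j(y)$ and both required properties, so we may assume $y\in\tau$. By invariance, $\tau$ has a predecessor in~$\cS$. This is a proper coface of~$\tau$ other than~$\sigma$, so it is not in~$\cX_j$. This contradicts the maximality of~$j$.

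\smallskip
Now take $\lambda\subset\kappa$ in~$\cK$ with $y\in\lambda^\circ$ and $\kappa^\circ\subset\rho^\circ$. Both are in~$\cA_\cS$, so $(\kappa,\lambda)\in Z_\cS$. The point $y=r_{j(\kappa)}(y)$ is in a transient cell, so $\ell(\lambda)\ne\ell(\kappa)$ by Lemma~\ref{lem:mono}(c). Proposition~\ref{prop:phi}(b) gives $x_{\kappa\lambda}\in\Phi(\cS)\subset\Phi(\cT)$. Therefore $(\kappa,\lambda)\in Z_\cT$, the path of~$y$ lies in~$|\cT|$, and $\cD\subset\cT$.
\end{proof}

\subsection{The Bijection of Morse Decompositions}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take~$\phi$ and~$\Phi$ from Definition~\ref{def:phi}. Part~(a) consists of Propositions~\ref{prop:index} and~\ref{prop:embed}.

Let $J\subset\bP$ be convex, and let~$R_J$ be the union of the sets~$R(\cU)$ over the units in the basic sets~$\cM_p$ with $p\in J$. By Proposition~\ref{prop:relation}(c), $\Phi(\cM(J))=\Inv(U([\cK_J]),\phi)$. Along an orbit from~$R(\cU)$ to~$R(\cU')$, the labels of~$\kmin$ and~$\kmax$ do not increase. They start with the label of~$\cU$ and end with that of~$\cU'$. Hence
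\begin{equation}\label{eq:morse}
\Phi(\cM(J))=\{x\in X\mid\alpha(x)\cup\omega(x)\subset R_J\}.
\end{equation}
By Lemma~\ref{lem:basic}(c) and Proposition~\ref{prop:phi}(a),(c), it follows that~$\Phi$ takes Morse decompositions to Morse decompositions. This assignment is injective by~(a).

Conversely, consider any Morse decomposition of~$\phi$. Each~$R(\cU)$ is a connected set of rest points, so it lies in one Morse set. If $\cU\reach\cU'$, then by Proposition~\ref{prop:phi}(c) the Morse set containing~$R(\cU')$ is at most the one containing~$R(\cU)$. We obtain an order-preserving map from~$\bP$ to the Morse sets. It is surjective, because each Morse set contains a limit set. A Morse set consists of all points whose two limit sets lie in it. By~\eqref{eq:morse}, the Morse set with fiber~$J$ is therefore $\Phi(\cM(J))$. So the assignment is bijective. On both sides, the connections generate the same order as the relations $J\ge J'$ for which there are $p\in J$ and $q\in J'$ with $p\ge q$. For~$\cV$ this holds by definition, and for~$\phi$ by Proposition~\ref{prop:phi}(c). This proves~(b).

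For~(c), write $\cM(J)=\cY\setminus\cY'$ as in Lemma~\ref{lem:basic}(c). Then $\widehat\cY=\cK_I$ and $\widehat{\cY'}=\cK_{I'}$ for down-sets with $I\setminus I'=J$. By Lemmas~\ref{lem:basin} and~\ref{lem:trap}, the inclusion of polyhedral pairs
\[
(|\cY|,|\cY'|)\subset(N(\cK_I),N(\cK_{I'}))
\]
is a homotopy equivalence, and the right side is an index pair for $\Phi(\cM(J))$. Finally, $|\cY|/|\cY'|$ is the one-point compactification of~$|\cM(J)|$.
\end{proof}

The equivalences in the last step are inclusions. They therefore also identify the exact sequences of triples of compatible subcomplexes with the corresponding attractor-repeller sequences of~$\phi$.

\section{Existence of Strongly Admissible Flows}\label{sec:adm}

A strongly admissible flow carries the entrance set of an arrow tile homeomorphically onto its exit set. We show that this forces both sets to be cones, and that this in turn suffices to build a flow.

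\subsection{Recognition of Cones}

The first lemma is an instance of Brown's shrinking argument~\cite{Br1,Br2}. A \emph{collar} of~$D^0$ in~$D$ is an embedded copy of $D^0\times[0,1]$ with $D^0=D^0\times\{0\}$ and $D^0\times[0,1)$ open.

\begin{lemma}[Shrinking]\label{lem:shrink}
Let~$D$ be a nonempty compact metric space, and let~$D^0$ be a closed subset with a collar. Suppose that each compact subset of $D\setminus D^0$ lies in an open subset of $D\setminus D^0$ which is an open cone. Then~$D$ is homeomorphic, relative to~$D^0$, to the cone over~$D^0$.
\end{lemma}

\begin{proof}
Put $D_j=D\setminus(D^0\times[0,1-2^{-j}))$ and $Q=\bigcap_{j\ge0}D_j$. Then~$D/Q$ is the cone over~$D^0$. The open set $D\setminus(D^0\times[0,1-2^{-j}])$ is homeomorphic to $D\setminus D^0$ and contains~$D_{j+1}$. So~$D_{j+1}$ lies in an open cone inside~$D_j$. A radial homeomorphism~$s_j$ with compact support in this cone moves~$D_{j+1}$ as close to the apex as we wish.

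Starting with $h_0=\mathrm{id}$, choose $h_{j+1}=h_j\circ s_j$ such that $h_{j+1}(D_{j+1})$ has diameter less than~$2^{-j}$. For $i\ge j$ we have $h_i=h_j$ off~$D_j$, and $h_i(D_j)=h_j(D_j)$. Hence the~$h_j$ converge uniformly to a surjection $D\to D$ which fixes~$D^0$. One of its fibers is~$Q$, and all others are points. It induces a homeomorphism $D/Q\to D$.
\end{proof}

Two points have the same \emph{type} if some homeomorphism between open neighborhoods takes one to the other. Kwun~\cite{K} proved that any two open cone neighborhoods of a point in a locally compact Hausdorff space, with this point as apex, are homeomorphic. It follows that open cones whose apices have the same type are homeomorphic.

\begin{lemma}[Points of Equal Type]\label{lem:type}
Let~$\Lambda$ be a compact polyhedron.
\begin{itemize}
\item[(a)] If all points of a connected subset have the same type, then any two of them are related by a homeomorphism of~$\Lambda$.
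\item[(b)] If two open subsets are open cones and each contains the apex of the other, then their apices have the same type.
\end{itemize}
\end{lemma}

\begin{proof}
The set~$T$ of all points of a given type is a union of open cells of a triangulation. Let~$x$ lie in such a cell of maximal dimension. Near~$x$ the set~$T$ coincides with this cell, and~$\Lambda$ is the product of the cell with a cone. So~$T$ is locally closed at~$x$. Also, for each neighborhood~$W$ of~$x$, all points of~$T$ close to~$x$ are images of~$x$ under homeomorphisms with compact support in~$W$. Both properties depend only on the type, so they hold at every point of~$T$. The second one implies~(a).

Let~$T$ and~$T'$ belong to the two apices in~(b). The type is constant along the open rays of a cone. Hence~$T$ meets~$\cl T'$, and therefore $T\subset\cl T'$. By symmetry, $\cl T=\cl T'$. Being locally closed, both sets are open and dense in this closure. So they intersect, and $T=T'$.
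\end{proof}

\subsection{The Geometry of an Arrow Tile}

Fix an arrow $\tau\to\sigma=\tau\cup\{v\}$ with tile~$C$ as in~\eqref{eq:tile}. Put $k=\dim\tau$, $L=\lk\tau$, and $\beta(x)=\max_{w\notin\sigma}x_w$, where $\max\emptyset=0$. The \emph{entrance set} and the \emph{exit set} of~$C$ are
\[
C^+=\{x\in C\mid\beta(x)=\epsilon\},\qquad C^-=\{x\in C\mid\min_{u\in\tau}x_u=\epsilon\}.
\]
The closed star of~$\tau$ is the cone with apex~$b_\tau$ over the join $\Lambda=\partial\tau*L$. For $y\in\Lambda$ and $s\in[0,1]$, the point $b_\tau+s(y-b_\tau)$ lies in~$C$ if and only if $s\le1-(k+1)\epsilon$ and $s\beta(y)\le\epsilon$. Thus~$C$ is a cone over $C^+\cup C^-$, and radial projection identifies $C^+$, $C^-$, and $C^+\cap C^-$ with the subsets
\[
\Lambda^+=\{\beta\ge c\},\qquad\Lambda^-=\{\beta\le c\},\qquad\Lambda^0=\{\beta=c\}
\]
of~$\Lambda$. Here $c=\epsilon/(1-(k+1)\epsilon)<1/(n-k)$. Put $U^\pm=\Lambda^\pm\setminus\Lambda^0$.

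A point of~$\Lambda$ supported outside~$\sigma$ has at most $n-k$ nonzero coordinates, so $\beta\ge1/(n-k)$ there. Every point with $0<\beta<1/(n-k)$ lies on a unique segment in~$\Lambda$ from $\Lambda\cap\sigma$ to such a point, and~$\beta$ is linear on this segment. So $\{0<\beta<1/(n-k)\}$ is the product of~$\Lambda^0$ with an interval. In particular, $\Lambda^0$ has collars in~$\Lambda^+$ and~$\Lambda^-$, and
\begin{equation}\label{eq:uplus}
U^+\cong\Lambda\setminus\sigma\cong\R^k\times(L\setminus\{v\}).
\end{equation}

For $k=0$ we have $\Lambda\cap\sigma=\{v\}$, and~$\Lambda^-$ is a cone over $\Lambda^0\cong\lk\sigma$. For $k\ge1$ fix a vertex $u\in\tau$. The sphere~$\partial\tau$ is a suspension with~$u$ as a pole. So~$\Lambda$ is a suspension of $S^{k-2}*L$ with both poles in~$\partial\tau$, one of them being~$u$. The point~$u$ has the open cone neighborhood $\oc(S^{k-2}*L)\cong\R^{k-1}\times\oc(L)$.

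\begin{proposition}[Characterization of Reversible Arrows]\label{prop:rev}
The following statements are equivalent.
\begin{itemize}
\item[(a)] The arrow is reversible.
\item[(b)] Both~$\Lambda^+$ and~$\Lambda^-$ are homeomorphic, relative to~$\Lambda^0$, to the cone over~$\Lambda^0$.
\item[(c)] There is a homeomorphism $h:\Lambda^+\to\Lambda^-$ which fixes~$\Lambda^0$ pointwise.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (b) implies~(c). For $k=0$, (a) implies~(b) by~\eqref{eq:uplus} and Lemma~\ref{lem:shrink}, and (c) implies~(a) since $U^-\cong\oc(\lk\sigma)$. Let $k\ge1$.

\smallskip\noindent
\emph{(a) implies (b).}
By~\eqref{eq:uplus}, $U^+$ is an open cone whose apex has the type of~$u$. By Lemma~\ref{lem:shrink}, $\Lambda^+$ is a cone over~$\Lambda^0$. Its apex~$a$ has the type of~$u$ by Lemma~\ref{lem:type}(b). The point~$a$ is not a pole of~$\Lambda$. The open suspension line through~$a$, together with~$u$, is a connected set of points of one type. Lemma~\ref{lem:type}(a) gives $\Lambda\setminus\{a\}\cong\Lambda\setminus\{u\}$, and the latter is an open cone. On the other hand, $\Lambda\setminus\{a\}$ arises from~$\Lambda^-$ by attaching $\Lambda^0\times[0,1)$, so it is homeomorphic to~$U^-$. Lemma~\ref{lem:shrink} now applies to~$\Lambda^-$.

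\smallskip\noindent
\emph{(c) implies (a).}
The open set $W=\{y\in U^-\mid y_u>0\}$ is star-shaped about~$u$, and a radial rescaling identifies it with the open star of~$u$ in~$\Lambda$. So it is an open cone with apex~$u$. We claim that every compact subset of~$U^-$ can be moved into~$W$ by a homeomorphism of~$U^-$.

Put $B=\{y\in L\mid\beta(y)>c\}$, and define $e:B\times\tau\to\Lambda^+$ by
\[
e\bigl(y,b_\tau+\theta(z-b_\tau)\bigr)=(1-s)z+sy,\qquad s=1-\theta\bigl(1-c/\beta(y)\bigr),
\]
for $z\in\partial\tau$ and $\theta\in[0,1]$. This map is continuous. It takes $B\times\tau^\circ$ homeomorphically onto~$U^+$, and $B\times\partial\tau$ into~$\Lambda^0$. A compact subset of~$U^-$ lies in $h(e(B'\times Q))$ for compact sets $B'\subset B$ and $Q\subset\tau^\circ$. The points $e(y,u)$ are fixed by~$h$ and have positive $u$-coordinate. Hence there is a neighborhood~$Q'$ of~$u$ in~$\tau$ such that the $u$-coordinate is positive on $h(e(B'\times Q'))$. Take a homeomorphism of~$\tau^\circ$ which moves~$Q$ into~$Q'$, form its product with the identity of~$B$, and conjugate with $h\circ e$. This proves the claim.

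Thus each compact subset of~$U^-$ lies in an open cone in~$U^-$ whose apex has the type of~$u$. By Lemma~\ref{lem:shrink}, $U^-$ is itself an open cone. Its apex lies in one of the former cones, so it has the type of~$u$ by Lemma~\ref{lem:type}(b). Kwun's theorem gives $U^+\cong U^-\cong\R^{k-1}\times\oc(L)$, and~\eqref{eq:uplus} yields~(a).
\end{proof}

\subsection{Gluing and the Proof of the Criterion}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Let~$\phi$ be a strongly admissible flow, and let~$C$ be the tile of an arrow. The set $C\setminus(C^+\cup C^-)$ is open, and each point of $C^+\cup C^-$ lies in a second tile. By admissibility, an orbit leaves~$C$ immediately in forward time exactly at the points of~$C^-$, and in backward time exactly at the points of~$C^+$. By strong admissibility, the first time $T(x)\ge0$ at which the orbit of $x\in C$ meets~$C^-$ is finite. The function~$T$ is lower semicontinuous since~$C^-$ is closed. It is upper semicontinuous since the orbit is outside the closed set~$C$ just after time~$T(x)$. Therefore $x\mapsto\phi(T(x),x)$ is a continuous map $C^+\to C^-$ which fixes $C^+\cap C^-$. The backward flow provides a continuous inverse. By Proposition~\ref{prop:rev} the arrow is reversible.

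Now assume that all arrows are reversible.

\smallskip\noindent
\emph{(i) The background flow.}
Let~$\xi$ be the flow on~$X$ of the replicator equation $\dot x_u=x_u(x_u-\|x\|^2)$. Since $\|x\|^2\ge1/(n+1)$, a coordinate decreases strictly while it is in $(0,1/(n+1))$. Hence~$\xi$ is admissible. By the Cauchy-Schwarz inequality, $\|x\|^2$ increases strictly except at the barycenters of the simplices. So every orbit converges to a barycenter in each time direction.

\smallskip\noindent
\emph{(ii) Flow boxes.}
For each arrow $\tau\to\sigma$ with tile~$C$, define the \emph{box} $C_\theta=b_\tau+\theta(C-b_\tau)$ with $\theta<1$. It is given by
\[
x_u\ge\epsilon'\ \ (u\in\tau),\qquad x_w\le\theta\epsilon\ \ (w\notin\sigma),\qquad\text{where }\epsilon'=\theta\epsilon+\frac{1-\theta}{k+1}.
\]
Choose~$\theta$ so close to one that $\epsilon<\epsilon'<1/(n+1)$. The boxes are then disjoint, and none contains a point lying in two tiles. The only barycenters in~$C$ are~$b_\tau$ and~$b_\sigma$, and they are interior to~$C_\theta$. Let~$C_\theta^\pm$ be the images of~$C^\pm$. Orbits of~$\xi$ leave~$C_\theta$ in forward time exactly at~$C_\theta^-$, and in backward time exactly at~$C_\theta^+$. They never return, because no coordinate can cross~$\epsilon'$ or~$\theta\epsilon$ upwards.

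By Proposition~\ref{prop:rev}, the set $C_\theta^+\cup C_\theta^-$ is the suspension $\Lambda^0*\{-1,1\}$, whose two halves are~$C_\theta^+$ and~$C_\theta^-$. The cone~$C_\theta$ over it is therefore the join $\Lambda^0*[-1,1]$. Equivalently,
\[
C_\theta\cong\{(y,s)\in C^+_\theta\times\R\mid|s|\le\zeta(y)\},
\]
where~$\zeta$ is the cone coordinate, equal to zero on the base and to one at the apex. Here~$C_\theta^+$ corresponds to $s=-\zeta(y)$ and~$C_\theta^-$ to $s=\zeta(y)$. Inside the box we prescribe the motion $\dot y=0$, $\dot s=1$.

\smallskip\noindent
\emph{(iii) The flow.}
A \emph{trajectory} is a curve $\R\to X$ which is a locally finite concatenation of box motions and of $\xi$-segments avoiding the interiors of the boxes. Consecutive boxes on a trajectory are different, so the time between them has a positive lower bound. The two motions have the same entrance and exit sets. Hence exactly one trajectory passes through each point at time zero, and the trajectories define an action~$\phi$ of~$\R$.

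The trajectories are equicontinuous. A locally uniform limit of trajectories is again a trajectory. Indeed, on a compact time interval we may pass to a subsequence along which the list of visited boxes is constant and the entrance and exit times converge. Each piece then converges to a piece of the same kind, possibly of length zero. The Arzel\`a-Ascoli theorem and uniqueness now show that~$\phi$ is continuous.

Near the points lying in two tiles, $\phi$ agrees with~$\xi$ for short times, so it is admissible. A semi-orbit contained in an arrow tile~$C$ would visit~$C_\theta$ at most once, and for a finite time. It would thus end in a semi-orbit of~$\xi$ in $C\setminus C_\theta$. This is impossible, since the latter converges to~$b_\tau$ or~$b_\sigma$. So~$\phi$ is strongly admissible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spheres}]
Every pair of a simplex and one of its facets is an arrow of some combinatorial vector field. By Theorem~\ref{thm:adm}, we must decide when all these arrows are reversible. Regard the empty set as~$S^{-1}$. If all links are spheres and $L\cong S^j$, then $L\setminus\{v\}\cong\R^j\cong\oc(\lk\sigma)$ and $\oc(L)\cong\R^{j+1}$. So all arrows are reversible.

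Conversely, assume that all arrows are reversible. We use downward induction on $\dim\tau$. Let $L=\lk\tau$ be nonempty. By Definition~\ref{def:rev}, $L\setminus\{v\}$ is nonempty and contractible for every vertex~$v$ of~$L$. If~$L$ is disconnected, this forces $L=S^0$. Otherwise~$L$ is a closed connected topological manifold of some dimension $j\ge1$, because its vertex links are spheres by induction. The complement of the open star of~$v$ is a deformation retract of $L\setminus\{v\}$, hence contractible. Collapsing it to a point gives~$S^j$, so~$L$ is homotopy equivalent to~$S^j$. By the topological Poincar\'e conjecture, which holds in every dimension~\cite{N,Fr,MT}, $L$ is homeomorphic to~$S^j$.
\end{proof}

\end{document}
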